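# A short proof of the large deviation principle for the exit point through a characteristic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardoux and Samegni-Kepgnou, following Day's work on diffusions, found the large deviation rate of the point at which a density-dependent Markov chain leaves a basin of attraction. We give a short, self-contained proof, based on two inequalities between the exit law and the occupation measure of the killed chain. It uses no reflected process, no embedded chain, no Freidlin–Wentzell graphs and no sample-path upper bound.

## 1. Introduction

### 1.1 Setting

Let $A=\{x\in\mathbb R_+^d:\sum_i x_i\le1\}$. Let $h_1,\dots,h_k\in\mathbb Z^d$, and let $\beta_1,\dots,\beta_k\ge0$ be Lipschitz on $A$. The chain $Z=Z^N$ on $A\cap N^{-1}\mathbb Z^d$ has generator
$$L_NF(x)=N\sum_j\beta_j(x)\big(F(x+h_j/N)-F(x)\big),$$
the rates being such that it never leaves $A$. We extend the $\beta_j$ to bounded nonnegative Lipschitz functions on $\mathbb R^d$. Let $Y^x_t$ be the flow of $b=\sum_j\beta_jh_j$.

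Let $O$ be the basin of attraction of a stable equilibrium $z^*$; it is open in $A$. Its *characteristic boundary* $\Gamma=\bar O\setminus O$ is flow-invariant and is assumed nonempty. We write $D$ and $\partial O$ for the interior and the boundary of $O$ in $\mathbb R^d$, and $\rho(x)=\operatorname{dist}(x,\partial O)$.

A *path* is an absolutely continuous $\phi:[0,T]\to\mathbb R^d$ together with an integrable control $\mu\ge0$ such that $\dot\phi=\sum_j\mu_jh_j$. Its cost is
$$I=\int_0^T\sum_j f\big(\mu_j(t),\beta_j(\phi_t)\big)\,dt,\qquad f(\alpha,\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta .$$
Let $V(x,y)$ be the infimum of the costs of paths in $\bar O$ from $x$ to $y$. Put
$$V_\Gamma=\inf_{y\in\Gamma}V(z^*,y),\qquad S_z(y)=V(z,y)\wedge\big(V(z^*,y)-V_\Gamma\big).$$

The following hypotheses are implied by Assumptions 2.1 and 4.6 of [PS].

- **(A1)** The $h_j$ generate $\mathbb R^d$ as a cone.
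- **(A2)** There are $z_0\in D$ and $c_0>0$ such that $x^a:=x+a(z_0-x)$ satisfies $B(x^a,c_0a)\subset O$ for all $x\in\bar O$ and all small $a>0$.
- **(A3)** For some $\nu\in(0,1)$, $\beta_j\ge\exp(-C\rho^{-\nu})$ on $D$. For some $\lambda>0$ and all small $a$, $\beta_j(x^a)\ge\beta_j(x)$ whenever $x\in\bar O$ and $\beta_j(x)<\lambda$.
- **(A4)** There are compact sets $K_1,\dots,K_M\subset\Gamma$, with $V=0$ on each $K_i\times K_i$, whose union $K$ contains the $\omega$-limit set of every point of $\Gamma$.

The statement in [PS] also presupposes that the chain does not get stuck where rates vanish. We make this explicit in three provisos. The appendix shows that the statement is false if any one of them is simply omitted.

- **(P1)** The equilibrium is interior: $z^*\in D$.
- **(P2)** Exit is possible. In the two geometries considered in [PS], this means the following.
  - (i) *Separatrix.* The points of $\Gamma$ where all rates are positive are dense in $\Gamma$ and include $K$. Here $\tau$ is the exit time of $Z$ from $\bar O$. The exit time from $O$ works equally well.
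  - (ii) *Extinction face.* $O=A\cap\{x_1>0\}$ and $\tau$ is the exit time from $O$. For each $y\in K$, some $h_j$ with negative first coordinate has $\beta_j(x)\ge\exp(-Cx_1^{-\nu})$ for $x\in O$ near $y$.
- **(P3)** The starting point $z$ satisfies $Y_t^z\in D$ for arbitrarily small $t>0$.

Case (i) covers the $SIV$ and $S_0IS_1$ models of [PS], whose rates are positive in the open simplex. By (A1) and (A3), the rate condition in (ii) is automatic at every $y$ in the relative interior of the face. A recovery rate $\gamma x_1$, as in the $SIRS$ model, gives it on the whole face.

Proviso (P3) holds for all $z\in D$, which is the case announced in the introduction of [PS]. For polynomial rates it holds for all $z\in O$. Indeed, by analyticity an orbit that spends a time interval in $\partial A$ stays there forever, which contradicts (P1).

### 1.2 The theorem

Start the chain at $z^N\to z\in O$. Define the exit law and the occupation measure by
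$$\pi_N(B)=\mathbb P(\tau<\infty,\ Z_\tau\in B),\qquad G_N(B)=\mathbb E\int_0^\tau\mathbf 1_B(Z_t)\,dt .$$
Put
$$\overline\pi(x)=\lim_{r\downarrow0}\limsup_{N\to\infty}\frac1N\log\pi_N(B(x,r)).$$
Define $\underline\pi$ in the same way with $\liminf$, and define $\overline G,\underline G$ likewise.

**Theorem.** *Assume (A1)–(A4), (P1) and (P2). Let $z\in O$ and $y\in\Gamma$. Then $\overline\pi(y)\le-S_z(y)$. Under (P3),*
$$\overline\pi(y)=\underline\pi(y)=-S_z(y).$$
*Equivalently, for all $\eta,\delta_0>0$ there is $\delta\in(0,\delta_0)$ such that, for all large $N$,*
$$e^{-N(S_z(y)+\eta)}\le\mathbb P(|Z_\tau-y|<\delta)\le e^{-N(S_z(y)-\eta)}.$$

This is Theorem 5.3 of [PS]. There the exit point is the position of a reflected process at its first suppressed jump, which is $Z_{\tau-}$. Since $|Z_\tau-Z_{\tau-}|=O(1/N)$, the two formulations are equivalent.

### 1.3 Previous work and what is new

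The exit problem goes back to Freidlin and Wentzell [FW]. Day [D] proved the theorem for diffusions with characteristic boundary, and [PS] adapted his method to the present chains. That proof uses a full sample-path large deviation principle for a reflected process [PS2], an embedded Markov chain, fourteen lemmas, and the $W$-graph formula of [FW, Ch. 6]. Salins and Spiliopoulos [SS] treat reaction–diffusion equations without reflection, but still use embedded chains. I know of no simpler proof in the literature.

The new contribution is the proof, which has three steps.

1. Time spent near $x$ produces exits near $y$: $\overline\pi(y)\ge\overline G(x)-V(x,y)$.
2. Dynkin's formula for a *truncated* exponential bounds the exit law by the occupation measure at strictly lower levels. A descent over these levels replaces the graphs.
3. The exit law has mass one, and this forces $\overline G(z^*)=\underline G(z^*)=V_\Gamma$.

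The proof needs no smoothness of $\Gamma$. It allows $\nu<1$ instead of $\nu<1/2$, and it extends to countably many classes $K_i$.

No large deviation theorem is quoted. Besides textbook tools (Girsanov, Doob, Dynkin, Rademacher), we use only Kurtz's law of large numbers [K]: if $z^N\to z$, then $\sup_{t\le T}|Z_t-Y^z_t|\to0$ in probability for every $T$.

Several ingredients are known, and we reprove them. Lemma 1 uses the contraction $x\mapsto x^a$ as in [PS1, PS]. Lemma 2 is the classical change-of-measure bound [SW]. Dominated functions and their smoothing come from weak KAM theory [FS], and Ishii and Souganidis [IS] use smooth strict subsolutions as barriers in exit problems. In a related spirit, Puhalskii [P] identifies rate functions of invariant measures through balance equations.

Below, $C$ denotes constants that do not depend on $N$, $a$ or $r$.

## 2. Following a path

By (A3) and the Lipschitz property, for $x\in\bar O$ and small $a$,
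$$\beta_j(x)\le(1+Ca)\,\beta_j(x^a),\qquad\beta_j(x^a)\le\beta_j(x)+Ca.\tag{1}$$
For the first inequality, treat the cases $\beta_j(x)<\lambda$ and $\beta_j(x)\ge\lambda$ separately.

**Lemma 1.** *(a) $V$ is finite and continuous on $\bar O\times\bar O$ and vanishes on the diagonal. Locally in $D$, $V(x,x')\le C|x-x'|$.*

*(b) Let $x\in D$, $y\in\bar O$ and $\eta>0$. There are paths in $D$ from $x$ to points arbitrarily close to $y$, with cost at most $V(x,y)+\eta$.*

*Proof.* (a) By (A1), every unit vector equals $\sum_j\mu_jh_j$ with $0\le\mu_j\le C$. So by (A3), a segment run at unit speed costs at most $C\int\rho^{-\nu}$. This gives the local bound in $D$.

Let $x,x'\in\bar O$ with $|x-x'|\le c_0a/2$, and follow the broken line $x\to x^a\to x'^a\to x'$. We have $\rho(x^s),\rho(x'^s)\ge c_0s$ on the outer segments and $\rho\ge c_0a/2$ on the middle one. Hence $V(x,x')\le Ca^{1-\nu}$. The triangle inequality for $V$ and the connectedness of $\bar O$ give the rest.

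(b) Take a nearly optimal path $(\phi,\mu)$ from $x$ to $y$, with cost $I$. The path $t\mapsto(\phi_{t/(1-a)})^a$ lies in $D$, joins $x^a$ to $y^a$, and has control $\mu(t/(1-a))$. By (1),
$$f(\mu_j,\beta_j(\phi^a))\le f(\mu_j,\beta_j(\phi))+Ca(1+\mu_j),$$
so its cost is at most $I+O(a)$. Precede it by the segment from $x$ to $x^a$ and take $a$ small. ∎

**Lemma 2.** *Let $(\phi,\mu)$ be a path of cost $I<\infty$ along which all rates are positive. Given $\varepsilon,\eta>0$, there is $r>0$ such that, for large $N$ and all states $x\in B(\phi_0,r)$,*
$$\mathbb P_x\Big(\sup_{t\le T}|Z_t-\phi_t|<\varepsilon\Big)\ge e^{-N(I+\eta)}.$$

*Proof.* Call the event $E$. Decreasing $\varepsilon$, we may assume that all rates exceed some $c>0$ within distance $\varepsilon$ of the path. Replace $\beta_j$ by $\beta_j\vee c$, which does not change $\mathbb P_x(E)$.

Under a new law $Q$, let the jumps of the $k$ types form independent Poisson processes with intensities $N\mu_j(t)$. Doob's inequality gives
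$$\Delta:=\mathbb E^Q\sup_{t\le T}|Z_t-\phi_t|\le r+CN^{-1/2},$$
and $Q(E)\ge1-\Delta/\varepsilon$. By Girsanov's formula and the bound $|\partial_\beta f(\alpha,\beta)|\le1+\alpha/c$, the relative entropy satisfies
$$\operatorname{Ent}(Q|\mathbb P_x)=N\,\mathbb E^Q\int_0^T\sum_jf\big(\mu_j(t),\beta_j(Z_t)\big)\,dt\le N(I+C\Delta).$$
Now apply the entropy inequality $Q(E)\log(1/\mathbb P_x(E))\le\operatorname{Ent}(Q|\mathbb P_x)+\log2$, with $r$ small. ∎

**Lemma 3.** *Suppose that $x=y\in K$, or that $x\in D$ and $y\in\Gamma$. Given $\delta,\eta>0$, there are $r,T>0$ such that, for large $N$ and all states $x'\in B(x,r)$,*
$$\mathbb P_{x'}(\tau\le T,\ |Z_\tau-y|<\delta)\ge e^{-N(V(x,y)+\eta)}.\tag{2}$$

*Proof.* Call $y\in\Gamma$ *good* if the rate condition of (P2) holds at $y$. In both geometries, the good points are dense in $\Gamma$ and include $K$. We first prove (2) when $x=y$ is good.

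In case (i), the point $y+a(y-z_0)$ lies outside $\bar O$ for small $a>0$, since otherwise (A2) would put $y$ in $O$. The segment from $y$ to this point costs $O(a)$. Apply Lemma 2 to it, with $a$ and then $\varepsilon$ small.

In case (ii), let $j$ be the index given by (P2), and consider a state near $y$ with first coordinate $i/N>0$. With probability at least $\exp(-C(i/N)^{-\nu})$, the next jump has type $j$ and occurs within time $1/N$. From $B(y,r)$, at most $rN$ such jumps lead to $\Gamma$, within distance $Cr$ of $y$. This has probability at least
$$\exp\Big(-C\sum_{1\le i\le rN}(i/N)^{-\nu}\Big)\ge\exp(-CNr^{1-\nu}).$$
Take $r$ small.

Now let $x\in D$ and $y\in\Gamma$. Choose a good $y'\in B(y,\delta/2)$ with $V(x,y')\le V(x,y)+\eta$. Let $r'$ be the radius just obtained for $y'$, $\delta/2$ and $\eta$. Lemma 1(b) gives a path in $D$ from $x$ into $B(y',r')$ with cost at most $V(x,y)+2\eta$. Apply Lemma 2 to a thin tube around this path, and then the Markov property. This gives (2) with $4\eta$ in place of $\eta$. ∎

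Proviso (P2) is not used again. So it may be replaced by any condition that gives (2) with $x=y$ on a dense subset of $\Gamma$ containing $K$. The argument of [PS] relies on that estimate at every point of $\Gamma$ (their Lemma 4.11).

## 3. Occupation produces exit

**Proposition 4.** *For $x,y$ as in Lemma 3,*
$$\overline\pi(y)\ge\overline G(x)-V(x,y),\qquad\underline\pi(y)\ge\underline G(x)-V(x,y).$$

*Proof.* By Fubini's theorem, the Markov property at time $t$, and (2),
$$T\,\pi_N(B(y,\delta))\ge\int_0^\infty\mathbb P(t<\tau\le t+T,\ |Z_\tau-y|<\delta)\,dt\ge G_N(B(x,r))\,e^{-N(V(x,y)+\eta)}.$$
Take exponential rates and let $\eta,\delta\to0$. ∎

Since $\overline\pi\le0$ and $z^*\in D$, we obtain
$$\overline G(z^*)\le V_\Gamma,\qquad\overline G\le\overline\pi\le0\ \text{ on }K.\tag{3}$$

## 4. Exit requires occupation

Put $\Omega=K\cup\{z^*\}$ and
$$H(x,p)=\sum_j\beta_j(x)\big(e^{p\cdot h_j}-1\big).$$
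This function is convex in $p$. If $v$ is smooth near $\bar O$, Taylor's formula gives, uniformly on $\bar O$,
$$L_Ne^{Nv}=Ne^{Nv}\big(H(\cdot,\nabla v)+O(1/N)\big).\tag{4}$$

Call $u:\bar O\to\mathbb R$ *dominated* if $u(x')-u(x)\le V(x,x')$ for all $x,x'$. The functions $V(x,\cdot)+\text{const}$ are dominated, and so is the minimum of two dominated functions. By Lemma 1 and (A4), a dominated function is continuous, locally Lipschitz in $D$, and constant on each $K_i$.

**Lemma 5.** *Let $u$ be dominated and let $U\supset\Omega$ be open. Then $u$ is a uniform limit on $\bar O$ of functions $v$, smooth near $\bar O$, such that $H(\cdot,\nabla v)<0$ on $\bar O\setminus U$.*

*Proof.* *Step 1: a strict subsolution.* Let $g\ge0$ be smooth, compactly supported in $U$, and positive on $\Omega$. Every orbit in $\bar O$ accumulates on $\Omega$. By compactness there is $T$ such that $\int_0^Tg(Y_t^x)\,dt>0$ for all $x\in\bar O$. The Lipschitz function
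$$w(x)=-\int_0^T(T-t)\,g(Y_t^x)\,dt$$
has derivative $Tg(x)-\int_0^Tg(Y_t^x)\,dt$ along the flow. This derivative is continuous, and it is negative on $\bar O\setminus U$.

After mollification, $w$ is smooth and $b\cdot\nabla w<0$ on $\bar O\setminus U$. Since $H(x,p)=b(x)\cdot p+O(|p|^2)$ for small $p$, multiplying $w$ by a small positive constant gives $H(\cdot,\nabla w)\le-\gamma<0$ there.

*Step 2: smoothing $u$.* At almost every $x\in D$, the gradient $p=\nabla u(x)$ exists. Run the constant control $\mu_j=\beta_j(x)e^{p\cdot h_j}$ from $x$ for a time tending to $0$. Domination gives
$$\sum_j\mu_j\,p\cdot h_j\le\sum_jf(\mu_j,\beta_j(x)),$$
which says exactly that $H(x,p)\le0$.

By Jensen's inequality and the continuity of $H$, a fine enough mollification $\tilde u$ of $u$ satisfies $|\tilde u-u|\le a$ and $H(\cdot,\nabla\tilde u)\le a$ on the compact set $\{x^a:x\in\bar O\}\subset D$. Put $u_a(x)=\tilde u(x^a)/(1-a)$. Then $u_a\to u$ uniformly on $\bar O$, and $\nabla u_a(x)=\nabla\tilde u(x^a)$. By (1),
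$$H(x,p)\le(1+Ca)H(x^a,p)+C'a\quad\text{for all }p.$$
Hence $H(\cdot,\nabla u_a)\le Ca$ on $\bar O$.

*Step 3: mixing.* By convexity, $v=(1-\theta)u_a+\theta w$ satisfies $H(\cdot,\nabla v)\le Ca-\theta\gamma$ on $\bar O\setminus U$. Take $\theta$ small, and then $a$ small. ∎

As a first consequence,
$$\tau<\infty\ \text{ almost surely, for large }N.\tag{5}$$
Indeed, by (3) the compact set $\Omega$ has a neighbourhood $U$ with $G_N(U)<\infty$ for large $N$. Take $v$ from Lemma 5 with $u=0$. Since $b\cdot p\le H(\cdot,p)$, we have $L_Nv\le-\gamma+C\mathbf 1_U$ on $\bar O$ for some $\gamma>0$ and large $N$. Dynkin's formula then gives $\gamma\,\mathbb E\tau\le C+C\,G_N(U)<\infty$.

**Proposition 6.** *Let $u$ be dominated, with $u(z)\le0$ and $u(z^*)+\overline G(z^*)\le0$. Then $\overline\pi\le-u$ on $\Gamma$.*

*Proof.* Call $y\in\Gamma$ *bad* if $u(y)+\overline\pi(y)>0$. We claim that for every bad $y$ there is a bad $x\in K$ with $u(x)<u(y)$. Since $u$ takes finitely many values on $K$, this implies that there are no bad points.

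Suppose that the claim fails for a bad $y$. Fix $s$ with $-\overline\pi(y)<s<u(y)$, and fix $\varepsilon>0$. No point of $K\cap\{u\le s\}$ is bad. So by (3) and the hypothesis at $z^*$,
$$u+\overline G\le0\quad\text{on the compact set }\Omega\cap\{u\le s\}.$$
Cover this set by finitely many small balls. If they are small enough, their union $U_1$ satisfies
$$\int_{U_1}e^{Nu}\,dG_N\le e^{N\varepsilon}\quad\text{for large }N.$$
On the compact set $\Omega\setminus U_1$ we have $u>s$, so this set has a neighbourhood $U_0$ with $\inf_{U_0\cap\bar O}u>s$.

Apply Lemma 5 with $U=U_0\cup U_1$. Choose $v$ so close to $u$ that $|v-u|<\varepsilon$ on $\bar O$, and $v>s$ on $U_0\cap\bar O$ and at $y$. Then $v>s$ on some ball $B(y,\delta)$. Put
$$F=e^{N(v\wedge s)}.$$
Where $v\ge s$, the function $F$ is at its maximum, so $L_NF\le0$. Where $v<s$, we have $L_NF\le L_Ne^{Nv}$. By (4), for large $N$,
$$L_NF\le CNe^{Nv}\,\mathbf 1_{U_1}\quad\text{on }\bar O.$$
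Apply Dynkin's formula at time $t\wedge\tau$, and Fatou's lemma as $t\to\infty$. For large $N$ this gives
$$e^{Ns}\,\pi_N(B(y,\delta))\le F(z^N)+CN\int_{U_1}e^{Nv}\,dG_N\le(1+CN)\,e^{2N\varepsilon}.$$
Thus $\overline\pi(y)\le-s+2\varepsilon$. For small $\varepsilon$ this contradicts the choice of $s$. ∎

Sections 3 and 4 apply to any initial states converging to a point of $O$, and along any subsequence of $N$.

## 5. Proof of the theorem

**Upper bound.** The function $u=S_z$ is dominated, with $u(z)\le0$ and $u(z^*)\le-V_\Gamma$. By (3), Proposition 6 applies and gives $\overline\pi\le-S_z$ on $\Gamma$.

**Lower bound.** By the law of large numbers, $\underline G\ge0$ at every point of the orbit of $z$, and at $z^*$. Proposition 4 therefore gives $\underline\pi(y)\ge-V(Y_t^z,y)$ whenever $Y_t^z\in D$. By (P3) and the continuity of $V$,
$$\underline\pi(y)\ge-V(z,y).$$
Proposition 4 also gives $\underline\pi(y)\ge\underline G(z^*)-V(z^*,y)$. It remains to show that $\underline G(z^*)\ge V_\Gamma$.

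Suppose instead that $\underline G(z^*)<m<V_\Gamma$. Then $m>0$, and for some ball $B$ around $z^*$ we have $G_N(B)\le e^{Nm}$ along a subsequence. Let $B'\subset D$ be a closed ball around $z^*$ on which $V(z^*,\cdot)\le m$. By the law of large numbers, there is $t$ such that $\mathbb P(t<\tau,\ Z_t\in B')\ge1/2$ for large $N$. By the Markov property, there are therefore states $x^N\in B'$ from which the expected time spent in $B$ before exit is at most $2e^{Nm}$. Pass to a further subsequence along which $x^N$ converges.

For the chains started at $x^N$, Proposition 6 applies with $u=V(z^*,\cdot)-m$. It gives $\overline\pi\le m-V_\Gamma<0$ on $\Gamma$. By compactness, the probability of exiting in some fixed neighbourhood of $\Gamma$ tends to $0$.

However, $\tau<\infty$ almost surely by (5). Also $Z_\tau$ belongs to the compact set $A\setminus O$ and lies within $O(1/N)$ of $\bar O$, so it lies in that neighbourhood for large $N$. This contradiction completes the proof. ∎

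**Remark (countably many classes).** The theorem remains true if the compact set $K$ is a countable union of sets $K_i$ with $V=0$ on $K_i\times K_i$. Finiteness was used only for the descent in Proposition 6. To replace the descent, put
$$\psi(s)=\sup\{(u+\overline\pi)^+(x):x\in K,\ u(x)\le s\},\qquad\sup\emptyset=0.$$
The same Dynkin estimate, with an extra factor $e^{N\psi(s)}$, gives $\overline\pi(y)\le\psi(s)-s$ for all $y\in\Gamma$ with $u(y)>s$. Hence $0\le\psi(s')-\psi(s)\le s'-s$ for $s<s'$. So $\psi$ is Lipschitz, vanishes near $-\infty$, and is locally constant off the countable compact set $u(K)$. Therefore $\psi\equiv0$, and letting $s\uparrow u(y)$ gives Proposition 6.

## Appendix. The provisos cannot be omitted

This appendix is not used in the proof. Each example satisfies (A1)–(A4) and violates one proviso.

**(P1).** Take $d=1$, with upward rate $2x^2(1-x)$ and downward rate $x(1-x)$. Then $O=[0,\frac12)$, $z^*=0$ and $S_z(\frac12)=0$. But $0$ is absorbing, and by the gambler's ruin formula $\mathbb P(\tau<\infty)$ is exponentially small.

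**(P2)(i).** Take $d=1$, with upward rate $3|x-\frac12|(1-x)$ and downward rate $|x-\frac12|x$. Then $O=(\frac12,1]$ and $z^*=\frac34$. For even $N$ the state $\frac12$ is absorbing, so the chain never leaves $\bar O$.

The other two examples share a construction. Put $x_0=1-\sum_{i\ge1}x_i$ and $W=\sum_{i\ge0}x_i\log x_i$. For a compact subset $\mathcal T$ of the face $\{x_2=0\}$, put $\kappa=x_2+\frac18\operatorname{dist}(x,\mathcal T)$. Give the jumps $e_i$ and $-e_i$ the rates $\kappa_ix_0$ and $\kappa_ix_i$, in one of two ways:

- (a) $d=2$, $(\kappa_1,\kappa_2)=(x_1,\kappa)$, and $\mathcal T=[0,\frac14]\times\{0\}$.
- (b) $d=3$, $(\kappa_1,\kappa_2,\kappa_3)=(x_1\kappa,\kappa,1)$, and $\mathcal T$ is the closure of $\{(\frac1n,0,\frac ln):4\mid n,\ 0\le l\le\frac{3n}4\}$, with $n,l$ integers.

The equilibria are the barycentre $z^*$ and two points of $\{x_1=0\}$. These are $(0,0)$ and $(0,\frac12)$ in (a), and $(0,0,\frac12)$ and $(0,\frac13,\frac13)$ in (b). Along nonconstant orbits,
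$$\dot W=-\sum_{i\ge1:\ \dot x_i\ne0}\kappa_i\,(x_i-x_0)\log(x_i/x_0)<0,$$
so every orbit converges to an equilibrium. Near the two equilibria on the face we have $\dot x_1\ge0$. Hence $O=A\cap\{x_1>0\}$, and (A4) holds.

Take $z_0=z^*$. Each factor $g\in\{x_0,\dots,x_d,\kappa\}$ of the rates satisfies $g(x^a)\ge(1-a)g(x)+a/8$. Together with $\kappa\ge x_2$, this gives (A3).

Finally, $H(\cdot,\nabla W)=0$ in $D$. So a path in $D$ costs at least the increase of $W$ along it, with equality for time-reversed orbits. By Lemma 1, $W$ is dominated and $V(z^*,\cdot)=W-W(z^*)$.

**(P3).** In (a), take $z=(\varepsilon,0)$, $z^N=[Nz]/N$ and $y=(0,\varepsilon)$. Then $S_z(y)\le V(z,y)\to0$ as $\varepsilon\to0$. The chain cannot leave the edge $\{x_2=0\}$ before passing $q=(\frac14,0)$. The strong Markov property and the upper bound of the theorem give $\overline\pi(y)\le-S_q(y)$. Now $S_q(y)\to S_q(0,0)>0$, because $W(0,0)$ exceeds both $W(q)$ and $\min_\Gamma W$. So the lower bound fails for small $\varepsilon$.

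**(P2)(ii).** In (b), start from $z^*$ and let $4\mid N$. Put $y=(0,0,\frac12)$ and $y'=(0,0,\frac34)$. An exit in $B(y,\delta)$ is preceded by a visit to a state near $y$ with $x_1=1/N$. From any such state, at most $\delta N$ consecutive jumps $-e_2$ lead into $\mathcal T$. They have probability at least
$$\prod_{1\le i\le\delta N}c\,(i/N)^2\ge e^{-CN\delta\log(1/\delta)}.$$
In $\mathcal T$ only $x_3$ moves, so the chain almost surely reaches $(\frac1N,0,\frac34+\frac1N)$. From there it exits at the next jump with probability at least $cN^{-3}$. Hence $\overline\pi(y')\ge\underline\pi(y)$. This is incompatible with the conclusion of the theorem, since $S_{z^*}(y')-S_{z^*}(y)=W(y')-W(y)>0$.

## References

- [D] M. V. Day, Large deviations results for the exit problem with characteristic boundary, *J. Math. Anal. Appl.* 147 (1990), 134–153.
- [FS] A. Fathi and A. Siconolfi, Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation, *Invent. Math.* 155 (2004), 363–388.
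- [FW] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
- [IS] H. Ishii and P. E. Souganidis, Metastability for parabolic equations with drift: part I, arXiv:1312.5504.
- [K] T. G. Kurtz, Strong approximation theorems for density dependent Markov chains, *Stochastic Process. Appl.* 6 (1978), 223–240.
- [P] A. A. Puhalskii, Large deviation limits of invariant measures, arXiv:2006.16456.
- [PS] É. Pardoux and B. Samegni-Kepgnou, Large deviations of the exit measure through a characteristic boundary for a Poisson driven SDE, *ESAIM Probab. Stat.* 24 (2020), 148–185. Numbering follows arXiv:1808.04991.
- [PS1] É. Pardoux and B. Samegni-Kepgnou, Large deviation principle for epidemic models, *J. Appl. Probab.* 54 (2017), 905–920.
- [PS2] É. Pardoux and B. Samegni-Kepgnou, Large deviation principle for reflected Poisson driven stochastic differential equations in epidemic models, *Stoch. Anal. Appl.* 37 (2019), 836–864.
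- [SS] M. Salins and K. Spiliopoulos, Metastability and exit problems for systems of stochastic reaction-diffusion equations, arXiv:1903.06038.
- [SW] A. Shwartz and A. Weiss, *Large Deviations for Performance Analysis*, Chapman & Hall, 1995.
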